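\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,esint,mathtools}
\usepackage{hyperref}
\usepackage[top=3cm,bottom=2.75cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Wolff potential estimates for nonlocal equations]{A short proof of Wolff potential estimates for nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the pointwise Wolff potential estimate of Nguyen, Ok and Song for SOLA (Solutions Obtained as Limits of Approximations) to equations modeled on
\[ (-\Delta_p)^s u=\mu , \]
where $\mu$ is a signed measure, the kernel is merely measurable, $0<s<1$ and $1<p<n/s$. The proof consists of one test function, Chebyshev's inequality and the summation of a linear recursion. It needs no Sobolev inequality, no comparison problem and no regularity theory, and it treats all values of $p$ at once. We also recover their oscillation estimate, for which the only outside input is the H\"older estimate for homogeneous equations.
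\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper concerns pointwise bounds for solutions to the problem
\begin{equation}\label{EQ}
\left\{
\begin{aligned}
-\mathcal{L}_\Phi u&=\mu &\text{in }&\Omega,\\
u&=0&\text{in }&\R^n\setminus\Omega.
\end{aligned}
\right.
\end{equation}
Here $n\ge2$, the set $\Omega$ is a bounded domain or $\R^n$, and $\mu$ belongs to the space $\mathcal M(\Omega)$ of finite signed Radon measures, extended by zero outside $\Omega$. The operator is given by
\[
\langle-\mathcal{L}_\Phi u,\varphi\rangle=\int_{\R^n}\int_{\R^n}\Phi(u(x)-u(y))(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy .
\]
The function $\Phi$ is continuous, the kernel $K$ is measurable, and for some $\Lambda\ge1$
\begin{equation}\label{structure}
\Lambda^{-1}|t|^p\le\Phi(t)t\le\Lambda|t|^p,\qquad
\Lambda^{-1}\le K(x,y)|x-y|^{n+sp}\le\Lambda ,
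\end{equation}
where
\begin{equation}\label{range}
0<s<1\quad\text{and}\quad 1<p<n/s .
\end{equation}
We do not assume that $\Phi$ is monotone or that $K$ is symmetric.

For local equations of $p$-Laplace type, solutions with measure data were constructed by approximation in \cite{BG}. Kilpel\"ainen and Mal\'y \cite{KM} bounded solutions by Wolff potentials. Other proofs were given in \cite{KK,TW}, and oscillation estimates in \cite{KuMi}.

In the nonlocal case, Kuusi, Mingione and Sire \cite{KMS} introduced SOLA and proved Wolff potential estimates for $p>2-s/n$. Kim, Lee and Lee \cite{KLL1,KLL2} adapted the method of \cite{KM} to superharmonic functions, and hence to nonnegative measures, with no such restriction on $p$. Signed measures in the whole range \eqref{range} were treated by Nguyen, Ok and Song \cite{NOS}, who then applied the estimates to equations of Lane--Emden type.

Our aim is to reprove the upper potential estimates of \cite{NOS} by elementary means. We do not revisit the lower bound or the existence results of that paper.

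\subsection{Wolff potential estimates for nonlocal equations}
We use the standard notation
\begin{align*}
\W^R_{\beta,p}[\mu](x)&\coloneqq\int_0^R\left[\frac{|\mu|(B_t(x))}{t^{n-\beta p}}\right]^{1/(p-1)}\frac{dt}{t},\\
\tail(f;x,r)&\coloneqq\left(r^{sp}\int_{\R^n\setminus B_r(x)}\frac{|f(y)|^{p-1}}{|y-x|^{n+sp}}\,dy\right)^{1/(p-1)} .
\end{align*}
The notion of SOLA is recalled in Section \ref{sec:sola}, together with the convention on tails that is needed when $\Omega=\R^n$. The main result is \cite[Theorem 1.1]{NOS}, including the existence of the precise representative.

\begin{theorem}\label{thm:main}
Assume \eqref{structure} and \eqref{range}. Let $\mu\in\mathcal M(\Omega)$ and let $u$ be a SOLA to \eqref{EQ}. If $B_R(x)\subset\Omega$ and $\W^R_{s,p}[\mu](x)<\infty$, then there is a number $u(x)$ such that
\begin{equation}\label{precise}
\lim_{r\to0}\fint_{B_r(x)}|u-u(x)|^{p-1}\,dy=0,
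\end{equation}
and, with $c=c(n,s,p,\Lambda)$,
\begin{equation}\label{main}
|u(x)|\le c\W^R_{s,p}[\mu](x)+c\left(\fint_{B_R(x)}|u|^{p-1}\,dy\right)^{1/(p-1)}+c\tail(u;x,R).
\end{equation}
\end{theorem}

By \eqref{precise}, the number $u(x)$ is the limit of the best constant $L^{p-1}$-approximations of $u$ on $B_r(x)$, so it is the precise representative used in \cite{NOS}. It agrees with $u$ almost everywhere by Lebesgue's differentiation theorem.

The second result is \cite[Theorem 1.3]{NOS}. There it is a step towards Theorem \ref{thm:main}, while here it comes afterwards.

\begin{theorem}\label{thm:osc}
Assume \eqref{structure} and \eqref{range}. Let $\mu\in\mathcal M(\Omega)$, let $u$ be a SOLA to \eqref{EQ}, and let $B_R(x_0)\subset\Omega$. Let $0\le\alpha\le\tilde\alpha<\alpha_0$, where $\alpha_0$ is the H\"older exponent for homogeneous equations from Theorem \ref{thm:DKP}. Then
\begin{align*}
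|u(x)-u(y)|&\le c\left[\W^R_{s-\alpha(p-1)/p,p}[\mu](x)+\W^R_{s-\alpha(p-1)/p,p}[\mu](y)\right]|x-y|^\alpha\\
&\quad+c\left[\left(\fint_{B_R(x_0)}|u|^{p-1}\,dz\right)^{1/(p-1)}+\tail(u;x_0,R)\right]\left(\frac{|x-y|}{R}\right)^\alpha
\end{align*}
for all $x,y\in B_{R/8}(x_0)$ at which the potentials are finite, with $c=c(n,s,p,\Lambda,\tilde\alpha)$.
\end{theorem}

\subsection{Novelties and techniques}
The proofs in \cite{KMS,NOS} compare $u$ with solutions to homogeneous equations. They rely on the boundedness, Caccioppoli and H\"older estimates for such solutions, and on fractional Sobolev inequalities, which \cite{NOS} extends to exponents below one. The case $p<2$ requires a separate chain of comparison lemmas. The method of \cite{KLL1,KLL2} avoids comparison, but it uses the fractional Sobolev inequality and the weak Harnack inequality. Our proof of Theorem \ref{thm:main} uses none of these tools and quotes no result about the equation.

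The new step is Lemma \ref{lem:key}. We test the equation with
\[
\varphi=\bigl(\eta-(1+u_+)^{-\tau}\bigr)_+^2,
\]
where $\eta$ is a cutoff function and $\tau>0$ is small. Suppose that $u(x)=t$ is large. By Chebyshev's inequality, $u$ falls below about $t/2$ on half of a ball around $x$ of radius comparable to $t^{-(p-1)/n}$. The singularity of the kernel turns this into a gain of a factor $t^{sp(p-1)/n}$. Because $\eta$ enters additively, the cutoff costs only a factor $t^{O(\tau)}$. Gain and cost are compared at each point $x$ separately, and the result is a reverse H\"older inequality with the exponent $p-1$ on its right-hand side. With this exponent, the iteration over scales is a linear recursion.

Several ingredients come from earlier work. The iteration over increasing levels and the use of $1-(1+u_+)^{-\tau}$ go back to \cite{KM}. The closest nonlocal predecessor of Lemma \ref{lem:key} is the reverse H\"older inequality in \cite[Section 3]{KLL2}, which has an exponent larger than $p-1$ on both sides. A barrier that blows up at the boundary is combined with Chebyshev's inequality in \cite[Theorem 5.1]{CS}, for viscosity solutions. The lower bound for the kernel outside a small set underlies the proof of the Sobolev inequality in \cite{SV}. The interaction between $u_+$ and $u_-$, which gives \eqref{precise}, is the ``good term'' of \cite{CCV,Co}.

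For Theorem \ref{thm:osc} we keep the excess decay scheme of \cite{KMS,NOS}, and replace the comparison estimates by the short Lemma \ref{lem:comp}. It is proved by testing with a sign function, as in \cite{BS}. For the fractional $p$-Laplacian with $p>2$, Li and Zhang \cite{LZ1,LZ2} have a comparison estimate in $L^{p-1}$, and the use of pairs with one point in an exterior annulus appears in \cite[Lemma 5.2]{LZ2}. Lemma \ref{lem:comp} is a version for all $p>1$.

The arguments depend on nonlocality, and the constants are not uniform as $s\to1$. No such uniformity is asserted in \cite{NOS} either.

\section{Preliminaries}
The letter $c$ denotes positive constants depending only on $n,s,p,\Lambda$, unless we say otherwise. We write $a_\pm=\max\{\pm a,0\}$ and $B_r=B_r(0)$.

\subsection{Averages, tails and potentials}
We combine the average and the tail in one quantity,
\[
\|f\|_{x,r}\coloneqq\left(\frac1{r^n}\int_{\R^n}\frac{|f(y)|^{p-1}}{\max\{1,|y-x|/r\}^{n+sp}}\,dy\right)^{1/(p-1)},
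\]
so that $\|f\|_{x,r}^{p-1}=|B_1|\fint_{B_r(x)}|f|^{p-1}\,dy+\tail(f;x,r)^{p-1}$. The functional $\|\cdot\|_{x,r}^{\min\{1,p-1\}}$ is subadditive, and $\|1\|_{x,r}$ is a positive number depending only on $n,s,p$. Comparing the weights, we find
\begin{gather}
\|f\|_{x',\rho}\le c\,(r/\rho)^{n/(p-1)}\|f\|_{x,r}\qquad\text{if }\rho\le r\text{ and }|x-x'|\le r,\label{balls}\\
\|f\|_{0,1/2}^{p-1}\le2^{-sp}\|f\|_{0,1}^{p-1}+2^n\int_{B_1}|f|^{p-1}\,dy .\label{half}
\end{gather}
We also set
\[
D(x,r)\coloneqq\left[\frac{|\mu|(\overline{B_{2r}(x)})}{r^{n-sp}}\right]^{1/(p-1)} .
\]
If $0<\kappa\le1/2$ and $r_i=\kappa^iR/4$, then the intervals $(2r_i,4r_i)$ are disjoint subsets of $(0,R)$. Hence
\begin{equation}\label{sum}
\sum_{i\ge0}r_i^{-\alpha}D(x,r_i)\le c\W^R_{s-\alpha(p-1)/p,p}[\mu](x)\qquad\text{for }0\le\alpha<1 .
\end{equation}

\subsection{SOLA}\label{sec:sola}
For bounded $\mu$, a \emph{weak solution} to $-\mathcal L_\Phi u=\mu$ in an open set is a function $u\in W^{s,p}(\R^n)+\R$ such that $\langle-\mathcal L_\Phi u,\varphi\rangle=\int\varphi\mu\,dx$ for all smooth $\varphi$ with compact support in that set. By mollification, one may test with any $\varphi\in W^{s,p}(\R^n)$ that has compact support there.

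A SOLA is a distributional solution that is a limit of weak solutions, see \cite[Definitions 3.1 and 3.3]{NOS}. We use only the following property.
\begin{itemize}
\item[(A)] We have $\|u\|_{0,1}<\infty$, and there are functions $u_j$ and bounded functions $\mu_j$ with $\|u_j-u\|_{0,1}\to0$ such that, for each ball $B\Subset\Omega$, the function $u_j$ is a weak solution to $-\mathcal L_\Phi u_j=\mu_j$ in $B$ for large $j$, and $\limsup_j|\mu_j|(B)\le|\mu|(\overline B)$.
\end{itemize}
For bounded $\Omega$ this is immediate from the definition, since $u_j\to u$ in $L^{p-1}(\Omega)$ and all these functions vanish outside $\Omega$.

For $\Omega=\R^n$, property (A) asks that the tails converge as well. Definition 3.3 of \cite{NOS} lists only local convergence, but the proof there uses convergence of the tails (Step 2 of the proof of Lemma 4.10), so we take it as part of the definition. It is automatic if $|\mu_j|(\R^n)$ is bounded, as it is for the solutions constructed in \cite{NOS}. Indeed, the $u_j$ are then bounded in $L^{n(p-1)/(n-sp),\infty}(\R^n)$ by \cite[Proposition 2.5]{Gk}, so their tails are uniformly small at infinity.

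From now on $\Omega$ is any open set, and a SOLA is any function with property (A). This class contains the weak solutions and is invariant under scaling. More precisely, for $k\in\R$ and $r,\lambda>0$, the function
\begin{equation}\label{scale}
\tilde u(y)=\pm\frac{u(x+ry)-k}{\lambda}
\end{equation}
is a SOLA for the data $\pm\lambda^{1-p}\Phi(\pm\lambda t)$ and $r^{n+sp}K(x+ry,x+rz)$, which again satisfy \eqref{structure}. Its measure satisfies $|\tilde\mu|(\overline{B_2})=(D(x,r)/\lambda)^{p-1}$. Note also that $\|f(x+r\,\cdot)\|_{0,\rho}=\|f\|_{x,r\rho}$.

\section{Pointwise estimates for SOLA}

\subsection{A reverse H\"older inequality}
Define $\tau,\sigma>0$ by
\begin{equation}\label{exponents}
\sigma=2(n+sp)\tau,\qquad \sigma+\tau=\frac{sp(p-1)}{n}.
\end{equation}
In particular, $\tau<(p-1)/n$.

\begin{lemma}\label{lem:key}
Let $u$ be a SOLA in $\Omega\supset\overline{B_2}$ with $\|u_+\|_{0,1}\le1$ and $|\mu|(\overline{B_2})\le1$. Then
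\[
\int_{B_1}u_+^{p-1+\sigma}\,dx+\|u_-\|_{0,1}^{p-1}\int_{B_1}\min\{u_+,1\}^2\,dx\le c .
\]
\end{lemma}

\begin{proof}
By (A) and Fatou's lemma, we may assume that $u$ is a weak solution near $\overline{B_2}$ with $\|u_+\|_{0,1}\le2$ and $|\mu|(B_2)\le2$. Put
\[
U=1+u_+,\qquad \eta(x)=\min\{1,(2-|x|)_+\},\qquad \zeta=(\eta-U^{-\tau})_+ .
\]
Then $\int_{B_3}U^{p-1}\,dx\le c$ and $0\le\zeta\le1$. The function $\zeta$ vanishes outside $B_2$ and on $\{u\le0\}$. It is a Lipschitz function of $\eta$ and $u$, so $\zeta^2$ is an admissible test function. Let
\[
G_\pm(x)=\int_{\R^n}\frac{(u(x)-u(y))_\pm^{p-1}\,(\zeta(x)^2-\zeta(y)^2)_+}{|x-y|^{n+sp}}\,dy .
\]
Both functions vanish where $\zeta=0$, and they are integrable by H\"older's inequality. We test with $\zeta^2$ and split the double integral according to the sign of its integrand. By \eqref{structure}, and after exchanging $x$ and $y$ where $\zeta(x)<\zeta(y)$, we obtain
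\begin{equation}\label{tested}
2\Lambda^{-2}\int_{B_2}G_+\,dx\le2\Lambda^2\int_{B_2}G_-\,dx+|\mu|(B_2).
\end{equation}
The equation is not used again. In the next two steps we fix $x$ with $z\coloneqq\zeta(x)>0$ and write $t\coloneqq U(x)$. Thus $x\in B_2$ and $u(x)=t-1>0$.

\textit{Step 1: Upper bound for $G_-$.}
A point $y$ contributes to $G_-(x)$ only if $u(y)>u(x)$ and $\zeta(y)<z$. For such $y$,
\[
0<z-\zeta(y)\le|x-y|-\bigl(t^{-\tau}-U(y)^{-\tau}\bigr),
\]
and the expression in parentheses is positive. Therefore
\[
z^2-\zeta(y)^2\le2z\min\{|x-y|,1\}\qquad\text{and}\qquad U(y)^{-\tau}\ge t^{-\tau}-|x-y| .
\]
If $|x-y|\le t^{-\tau}/2$, the second inequality gives
\[
u(y)-u(x)=U(y)-t\le t\bigl[(1-t^\tau|x-y|)^{-1/\tau}-1\bigr]\le c\,t^{1+\tau}|x-y| .
\]
If $|x-y|>t^{-\tau}/2$, then $\max\{1,|y|\}\le2+|x-y|\le5t^\tau|x-y|$, and we use $u(y)-u(x)\le u_+(y)$. Altogether,
\begin{equation}\label{bad}
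\begin{aligned}
G_-(x)&\le cz\,t^{(1+\tau)(p-1)}\int_{|h|\le t^{-\tau}}|h|^{p-n-sp}\,dh+cz\,t^{\tau(n+sp)}\|u_+\|_{0,1}^{p-1}\\
&\le cz\,t^{p-1+\tau(sp-1)}+cz\,t^{\tau(n+sp)}\le cz\,t^{p-1+\sigma/2}.
\end{aligned}
\end{equation}

\textit{Step 2: Lower bound for $G_+$.}
By Chebyshev's inequality, $|B_3\cap\{U>t/2\}|\le c_1t^{1-p}$. Define $\rho$ by $|B_\rho|=2c_1t^{1-p}$, and let $\varepsilon=(2^\tau-1)/2$. Since $\tau<(p-1)/n$, there is $t_0=t_0(n,s,p)$ such that $\rho\le\varepsilon t^{-\tau}\le1$ whenever $t\ge t_0$.

Suppose that $t\ge t_0$. Then $B_\rho(x)\subset B_3$, so $U(y)\le t/2$ on at least half of $B_\rho(x)$. At these points $u(x)-u(y)\ge t/2$ and
\[
\eta(y)-U(y)^{-\tau}\le z+\rho-(2^\tau-1)t^{-\tau}\le z-\varepsilon t^{-\tau}\le z(1-\varepsilon t^{-\tau}).
\]
Thus $\zeta(y)\le z(1-\varepsilon t^{-\tau})$, and so $z^2-\zeta(y)^2\ge\varepsilon t^{-\tau}z^2$. Integrating over these points and using \eqref{exponents}, we get
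\[
G_+(x)\ge c^{-1}z^2\,t^{p-1-\tau}\rho^{-sp}\ge c^{-1}z^2\,t^{p-1+\sigma}.
\]
If $t<t_0$, then simply $z^2t^{p-1+\sigma}\le c$.

In either case we may also integrate over $\{u<0\}$. There $\zeta(y)=0$, $u(x)-u(y)\ge u_-(y)$ and $|x-y|\le3\max\{1,|y|\}$, which gives $G_+(x)\ge c^{-1}z^2\|u_-\|_{0,1}^{p-1}$. Hence
\begin{equation}\label{good}
z^2\bigl(t^{p-1+\sigma}+\|u_-\|_{0,1}^{p-1}\bigr)\le cG_+(x)+c .
\end{equation}

\textit{Step 3: Conclusion.}
By \eqref{good}, the integral
\[
I\coloneqq\int_{B_2}\zeta^2\bigl(U^{p-1+\sigma}+\|u_-\|_{0,1}^{p-1}\bigr)\,dx
\]
is finite. From \eqref{tested}--\eqref{good} and the Cauchy--Schwarz inequality,
\[
I\le c+c\int_{B_2}\zeta\,U^{p-1+\sigma/2}\,dx\le c+c\,I^{1/2}\left(\int_{B_2}U^{p-1}\,dx\right)^{1/2}\le c+c\,I^{1/2}.
\]
Thus $I\le c$. The lemma follows because $\zeta=1-U^{-\tau}\ge c^{-1}\min\{u_+,1\}$ in $B_1$.
\end{proof}

\subsection{Iteration over scales}
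Let $\theta\coloneqq2^{-s}$. Part (1) of the next lemma gives the estimate \eqref{main}. Part (2), like the second term in Lemma \ref{lem:key}, is needed only for \eqref{precise}.

\begin{lemma}\label{lem:step}
There is $M=M(n,s,p,\Lambda)$ with the following property. Let $u$ be a SOLA in $\Omega\supset\overline{B_{2r}(x)}$, let $k\in\R$, and put $\lambda=\|(u-k)_+\|_{x,r}+D(x,r)$.
\begin{itemize}
\item[(1)] We have $\|(u-k-M\lambda)_+\|_{x,r/2}\le\theta\lambda$.
\item[(2)] If $\|(u-k)_-\|_{x,r}\ge M\lambda$, then $\|(u-k)_+\|_{x,r/2}\le\theta\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\lambda=0$, then $u\le k$ and there is nothing to prove. Otherwise, by \eqref{scale}, we may assume $x=0$, $r=1$, $k=0$ and $\lambda=1$, so that Lemma \ref{lem:key} applies. Since $\theta^{p-1}>2^{-sp}$, it suffices by \eqref{half} to show that the corresponding integrals over $B_1$ are small when $M$ is large. For (1),
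\[
\int_{B_1}(u-M)_+^{p-1}\,dy\le M^{-\sigma}\int_{B_1}u_+^{p-1+\sigma}\,dy\le cM^{-\sigma}.
\]
For (2), given $\delta>0$ there is $c_\delta$ such that $t^{p-1}\le\delta(1+t^{p-1+\sigma})+c_\delta\min\{t,1\}^2$ for all $t\ge0$. Lemma \ref{lem:key} then gives
\[
\int_{B_1}u_+^{p-1}\,dy\le c\,\delta+c\,c_\delta M^{1-p}.
\]
We choose first $\delta$ and then $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write $\|\cdot\|_r=\|\cdot\|_{x,r}$, $r_i=2^{-i}R/4$, $D_i=D(x,r_i)$ and $S=\|u\|_R+\W^R_{s,p}[\mu](x)$.

\textit{Step 1: The estimate.}
Starting from $k_0=0$, define
\[
a_i=\|(u-k_i)_+\|_{r_i},\qquad k_{i+1}=k_i+M(a_i+D_i).
\]
Lemma \ref{lem:step}\,(1) says that $a_{i+1}\le\theta(a_i+D_i)$. Summing and using \eqref{balls} and \eqref{sum}, we obtain
\[
\sum_{i\ge0}a_i\le\frac1{1-\theta}\Bigl(a_0+\sum_{i\ge0}D_i\Bigr)\le cS .
\]
Hence $k_i$ increases to a limit $k_\infty\le cS$, and $\|u_+\|_{r_i}\le c(k_i+a_i)\le cS$. The same holds for $-u$. Using \eqref{balls} for the radii in between, we conclude that
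\begin{equation}\label{maximal}
\sup_{0<r\le R}\|u\|_r\le c\|u\|_R+c\W^R_{s,p}[\mu](x).
\end{equation}
This gives \eqref{main} for any number $u(x)$ that satisfies \eqref{precise}.

\textit{Step 2: The precise representative.}
Let $L$ be the set of all $k\in\R$ such that $\|(u-k)_+\|_{r_i}\to0$. It contains $k_\infty$. It is bounded below by \eqref{maximal}, because $-k\le(u-k)_++|u|$. It is closed, because $(u-k)_+\le(u-k')_++|k-k'|$. Let $\ell=\min L$.

Fix $\delta>0$, and put $k=\ell-\delta$ and $b_i=\|(u-k)_+\|_{r_i}$. Since $k\notin L$ and $\ell\in L$, we have $0<\limsup_ib_i\le c\delta$. As $D_i\to0$, the inequality $b_{i+1}\le\theta(b_i+D_i)$ must fail for infinitely many $i$. For these $i$, Lemma \ref{lem:step}\,(2) gives $\|(u-k)_-\|_{r_i}<M(b_i+D_i)$. Hence $\liminf_i\|u-\ell\|_{r_i}\le c\delta$. Since $\delta$ is arbitrary, this lower limit is zero.

Now apply \eqref{maximal} to $u-\ell$, with $r_i$ in place of $R$. Since $\W^{r_i}_{s,p}[\mu](x)\to0$, we obtain
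\begin{equation}\label{strong}
\lim_{r\to0}\|u-\ell\|_{r}=0 .
\end{equation}
Thus \eqref{precise} holds with $u(x)=\ell$.
\end{proof}

\section{Oscillation estimates for SOLA}
This section is not needed for Theorem \ref{thm:main}. We write $J(a)=|a|^{p-2}a$, with $J(0)=0$, and use the following equivalent form of the excess functional of \cite{NOS}:
\[
E(f;x,r)\coloneqq\min_{k\in\R}\|f-k\|_{x,r}.
\]
Its power with exponent $\min\{1,p-1\}$ is again subadditive.

\subsection{Regularity for homogeneous equations}
Let $\tilde K$ be a symmetric measurable kernel with
\begin{equation}\label{frozen}
\Lambda^{-2}\le\tilde K(x,y)|x-y|^{n+sp}\le\Lambda^2,
\end{equation}
and let $\tilde{\mathcal L}$ be the operator defined by $J$ and $\tilde K$ in place of $\Phi$ and $K$. We quote \cite[Theorem 1.2]{DKP}; see \cite[Remark 1.1]{KMS} for the addition of constants. As in \cite{NOS}, the exponent $\alpha_0$ in Theorem \ref{thm:osc} is that of the class \eqref{frozen}, and any exponent for which the following statement holds may be used.

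\begin{theorem}\label{thm:DKP}
There are $\alpha_0\in(0,\min\{1,sp/(p-1)\})$ and $c$, depending only on $n,s,p,\Lambda$, such that every weak solution to $-\tilde{\mathcal L}v=0$ in $B_{2r}$ is continuous there and satisfies
\[
\osc_{B_\rho}v\le c\left(\frac\rho r\right)^{\alpha_0}\left[\left(\fint_{B_{2r}}|v|^p\,dx\right)^{1/p}+\tail(v;0,r)\right]\qquad\text{for }0<\rho\le r .
\]
\end{theorem}

\begin{lemma}\label{lem:hom}
If $v$ is a weak solution to $-\tilde{\mathcal L}v=0$ in $B_1$, then $E(v;0,\rho)\le c\rho^{\alpha_0}E(v;0,1)$ for $0<\rho\le1$.
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume that $\|v\|_{0,1}=E(v;0,1)\eqqcolon A$. Theorem \ref{thm:main} with $\mu=0$, together with \eqref{balls}, gives $|v|\le cA$ in $B_{1/2}$. By Theorem \ref{thm:DKP}, we then have $|v(y)-v(0)|\le cA|y|^{\alpha_0}$ in $B_{1/4}$. We split the integral at $|y|=1/4$ and use $\alpha_0(p-1)<sp$ to get
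\begin{align*}
\|v-v(0)\|_{0,\rho}^{p-1}&\le cA^{p-1}\int_{\R^n}\frac{\rho^{sp}|y|^{\alpha_0(p-1)}}{\max\{\rho,|y|\}^{n+sp}}\,dy+c\rho^{sp}\|v-v(0)\|_{0,1}^{p-1}\\
&\le c\rho^{\alpha_0(p-1)}A^{p-1}.\qedhere
\end{align*}
\end{proof}

\subsection{A comparison estimate}
Let $u$ be a weak solution to $-\mathcal L_\Phi u=\mu$ near $\overline{B_1}$. Following \cite{KMS}, let $\tilde K$ be the symmetric part of the kernel
\[
\frac{\Phi(u(x)-u(y))}{J(u(x)-u(y))}\,K(x,y),
\]
where the quotient is read as $1$ if $u(x)=u(y)$. Then \eqref{frozen} holds and $-\tilde{\mathcal L}u=\mu$. Let $v$ minimize $\iint|v(x)-v(y)|^p\tilde K(x,y)\,dx\,dy$ among all functions such that $u-v$ belongs to $W^{s,p}(\R^n)$ and vanishes outside $B_1$. The minimizer exists by the direct method. It satisfies $\langle-\tilde{\mathcal L}v,\varphi\rangle=0$ for every $\varphi\in W^{s,p}(\R^n)$ that vanishes outside $B_1$.

\begin{lemma}\label{lem:comp}
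For every $\varepsilon>0$ there is $c_\varepsilon=c_\varepsilon(n,s,p,\Lambda,\varepsilon)$ such that
\[
\|u-v\|_{0,1}\le\varepsilon E(u;0,1)+c_\varepsilon\bigl[|\mu|(B_1)\bigr]^{1/(p-1)} .
\]
\end{lemma}

\begin{proof}
Let $w=u-v$ and $\varphi_m=\max\{-1,\min\{1,mw\}\}$ for $m\in\mathbb N$. Subtracting the two equations gives
\[
\iint\bigl[J(u(x)-u(y))-J(v(x)-v(y))\bigr](\varphi_m(x)-\varphi_m(y))\tilde K(x,y)\,dx\,dy\le|\mu|(B_1).
\]
The integrand is nonnegative, because each of its first two factors vanishes or has the sign of $w(x)-w(y)$. We keep only the pairs with $x\in B_1$ and $y\in B_2\setminus B_1$. For these, $w(y)=0$ and $\tilde K\ge c^{-1}$. Letting $m\to\infty$ and writing $a=u(x)-u(y)$, we find
\begin{equation}\label{annulus}
\int_{B_1}\int_{B_2\setminus B_1}|J(a)-J(a-w(x))|\,dy\,dx\le c|\mu|(B_1).
\end{equation}
For each $\delta>0$ there is $c_\delta=c_\delta(p,\delta)$ such that
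\[
|b|^{p-1}\le\delta|a|^{p-1}+c_\delta|J(a)-J(a-b)|\qquad\text{for all }a,b\in\R .
\]
Indeed, by homogeneity we may take $|b|=1$. Only the compact set $\{\delta|a|^{p-1}\le1\}$ then matters, and there $|J(a)-J(a-b)|$ has a positive minimum. We apply this inequality with $b=w(x)$, integrate, and use \eqref{annulus} and $|a|\le|u(x)-k|+|u(y)-k|$. This yields
\[
\|w\|_{0,1}^{p-1}=\int_{B_1}|w|^{p-1}\,dx\le c\,\delta\|u-k\|_{0,1}^{p-1}+c\,c_\delta|\mu|(B_1)
\]
for every $k\in\R$. It remains to minimize in $k$ and to take $\delta$ small.
\end{proof}

\subsection{Excess decay and oscillation}
In the following proof, constants may also depend on $\tilde\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:osc}]
\textit{Step 1.} We claim that there is $\kappa=\kappa(n,s,p,\Lambda,\tilde\alpha)\in(0,1/2]$ such that
\begin{equation}\label{decay}
E(u;x,\kappa r)\le\tfrac12\kappa^{\tilde\alpha}E(u;x,r)+cD(x,r)\qquad\text{whenever }\overline{B_{2r}(x)}\subset\Omega .
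\end{equation}
By \eqref{scale}, we may take $x=0$ and $r=1$. By (A) and subadditivity, we have $E(u_j;0,\rho)\to E(u;0,\rho)$ for each $\rho$, so we may assume that $u$ is a weak solution. With $v$ as in Lemma \ref{lem:comp}, we get from Lemma \ref{lem:hom} and \eqref{balls} that
\[
E(u;0,\kappa)\le cE(v;0,\kappa)+c\|u-v\|_{0,\kappa}\le c\kappa^{\alpha_0}E(u;0,1)+c\kappa^{-n/(p-1)}\|u-v\|_{0,1},
\]
where $c$ does not depend on $\kappa$. Choose $\kappa$ so that $c\kappa^{\alpha_0}\le\kappa^{\tilde\alpha}/4$. Then Lemma \ref{lem:comp}, with $\varepsilon$ small enough, gives \eqref{decay}.

\textit{Step 2.} Let $x\in B_{R/8}(x_0)$ be a point at which
\[
S(x)\coloneqq R^{-\alpha}\|u\|_{x_0,R}+\W^R_{s-\alpha(p-1)/p,p}[\mu](x)
\]
is finite. Put $r_i=\kappa^iR/4$ and $E_i=E(u;x,r_i)$, and choose $k_i$ with $E_i=\|u-k_i\|_{x,r_i}$. By \eqref{decay},
\[
r_{i+1}^{-\alpha}E_{i+1}\le\tfrac12r_i^{-\alpha}E_i+cr_i^{-\alpha}D(x,r_i).
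\]
Summing and using \eqref{balls} and \eqref{sum}, we get $\sum_ir_i^{-\alpha}E_i\le cS(x)$. Moreover, $|k_{i+1}-k_i|\le cE_i$ by \eqref{balls}, and $k_i\to u(x)$ by \eqref{strong}. Hence
\[
\|u-u(x)\|_{x,r_i}\le c\sum_{j\ge i}E_j\le c\,r_i^\alpha S(x).
\]
By \eqref{balls}, it follows that $\|u-u(x)\|_{x,r}\le cr^\alpha S(x)$ for all $r\le R/4$.

Finally, let $y\ne x$ be a second such point, and let $r=|x-y|<R/4$. Using \eqref{balls} once more,
\[
|u(x)-u(y)|\le c\|u-u(x)\|_{x,r}+c\|u-u(y)\|_{y,r}\le c\bigl(S(x)+S(y)\bigr)|x-y|^\alpha ,
\]
which is the desired estimate.
\end{proof}

\end{document}
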